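\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\bit}[1]{\langle{#1}\rangle}
\newcommand{\cF}{\mathcal{F}}

\title{From Independence to Expansion in a Single Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Christiani, Pagh and Thorup (STOC 2015) gave nearly optimal word RAM solutions to two problems:
\begin{itemize}
\item Evaluating a $k$-independent hash function quickly, in space not much larger than $k$.
\item Storing an unbalanced expander compactly, with fast access to the neighbors of a vertex.
\end{itemize}
Their main result is an evaluation time within a logarithmic factor of Siegel's lower bound. They obtain it from a fast recursion whose tables are too large, by simulating those tables with a second construction. We give a shorter proof that needs no simulation. It uses one recursion, in which every table is a plain array of random values, and three short lemmas.
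\end{abstract}

\section{Introduction}

\emph{`Simplify, simplify.'} --- Henry David Thoreau.

\medskip

A random function on a universe of size $u$ is $k$-independent if its values on any $k$ distinct keys are independent and uniform. Siegel~\cite{siegel} showed that evaluating such a function with $t<k$ memory probes requires space about $k(u/k)^{1/t}$. Christiani, Pagh and Thorup~\cite{cpt} came close to this bound on the word RAM. For $k=u^{O(1/t)}$ they achieve space $O(ku^{1/t}t)$ and time $O(t\log t)$. This paper gives a simpler proof of their theorem.

\paragraph{Hash functions and expander graphs}
Suppose that each key selects a few cells of a random table and is hashed to the sum of their contents. The result is $k$-independent if every set of at most $k$ keys has a member that selects a cell of its own. This is an expansion property of the graph between keys and cells. Conversely, a graph described by a $k$-independent function is likely to expand on sets of size up to $k$. The approach of~\cite{cpt}, which we follow, alternates between these two facts and doubles the key length in each round.

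\paragraph{Method}
Let $f$ be a $k$-independent function whose values are vectors of $m$-bit strings. We extend it to keys $(x,y)$ of twice the length by
\begin{equation}\label{eq:intro}
h(x,y)=\sum_{j}\sum_{a}T_{j,a}\bigl(f(x)_j\oplus (f(y)_j\gg a)\bigr).
\end{equation}
Here the $T_{j,a}$ are random tables, $\gg$ is a right shift, and $a$ takes a constant number of values. The whole construction consists of repeating this step.

To see why the tables can be small, consider $k$ keys with $s$ distinct first halves. About $\log s$ hash bits identify a typical first half. That half occurs in at most $2k/s$ keys, so about $\log(k/s)$ further bits identify the second half. Whatever $s$ is, about $\log k$ bits suffice. Only the boundary between the two parts is unknown, and~\eqref{eq:intro} tries every boundary on a coarse grid.

\subsection{Our contribution}
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} give the main result of~\cite{cpt}, in both its expander form (Theorem~3 there) and its hashing form (Corollary~3 there). The space, time and expander parameters are the same, and the failure probability is no larger. Table~\ref{tab:results} places the result among earlier bounds.

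\begin{table}[t]
\centering
\renewcommand\arraystretch{1.3}
\caption{Tradeoffs for $k$-independent hashing with word length $\Theta(\log u)$. Constant factors in the space are suppressed. Starred rows assume $k=u^{O(1/t)}$.}
\label{tab:results}
\medskip
\small
\begin{tabular}{|l|c|c|}\hline
\textbf{Reference} & \textbf{Space} & \textbf{Time}\\ \hline\hline
Polynomials~\cite{wc} & $k$ & $O(k)$\\ \hline
Double tabulation~\cite{thorup} & $k^{5t}+u^{1/t}$ & $O(t)$\\ \hline
Recursive tabulation~\cite{thorup} & $\mathrm{poly}(k)+u^{1/t}$ & $O(t^{\log t})$\\ \hline
Two nested recursions~\cite{cpt}* & $ku^{1/t}t$ & $O(t\log t)$\\ \hline
One recursion (Corollary~\ref{cor:main})* & $ku^{1/t}t$ & $O(t\log t)$\\ \hline\hline
Lower bound~\cite{siegel} & $k(u/k)^{1/t}$ & $t<k$ probes\\ \hline
\end{tabular}
\end{table}

The original proof analyzes a character-by-character recursion, analyzes a divide-and-conquer recursion, and then substitutes the first into the tables of the second. We dispense with the first recursion and with the substitution. The complete proof occupies Sections~\ref{sec:peel}--\ref{sec:recursion} and uses no outside result.

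Section~\ref{sec:other} checks that the same recursion also yields Theorems~1 and~2 of~\cite{cpt}, so it covers all three of their main theorems. We do not reprove Theorem~4 of their full version, a refinement for space very close to $k$.

\paragraph{Applications}
As in~\cite{cpt}, there is a single failure event: unless it occurs, the hash values are exactly independent on every set of $k$ keys. The construction can therefore be substituted wherever their theorem is used, for example in the multiset sketches of Klausen, Pagh and Walzer~\cite{kpw}.

\section{Background and overview}

\paragraph{Expander hashing}
The passage from unique neighbors to independence is due to Siegel~\cite{siegel}, who built the required graph as a power of a small random one. Thorup~\cite{thorup} showed that simple tabulation describes a suitable graph when the tables are much larger than $k$.

The divide-and-conquer recursion of~\cite[Theorem~2]{cpt} hashes the two halves of a key and concatenates the results position by position. Each half contributes more than $\log k$ bits to an index, so the tables have more than $k^2$ entries. This is what forces the second construction.

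The closest precedent for our proof is Section~3.8 of the full version of~\cite{cpt}. Lemma~4 there divides an index between the two halves according to the number of distinct first halves. Lemma~5 there, whose proof is omitted, obtains the necessary expanders as prefixes of one $k$-independent function. Both ideas are theirs, and our Lemma~\ref{lem:product} is a variant of their product. That section, however, again has two layers: an outer recursion with tables of size about $k^2$, and a second product that simulates them.

Our observation is that, at a suitable granularity, this kind of product proves the main theorem by itself. We also replace its family of expansion conditions by one condition, in which the prefix length depends on the size of the set. One union bound establishes the condition, and one averaging argument applies it. Trying all ways of dividing a source into two blocks is also a familiar device in the construction of extractors~\cite{nt}.

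\paragraph{Explicit and cell probe constructions}
The explicit expanders of Guruswami, Umans and Vadhan~\cite{guv} have polylogarithmic degree, which is too large for the time bound considered here. Larsen et al.~\cite{larsen} match Siegel's bound in the cell probe model, and Dodis, Lovett and Wichs~\cite{dlw} reduce the number of bits read. These optimal bounds for exact independence rely on non-explicit objects and do not give word RAM algorithms.

\section{Our construction}

\subsection{Model of computation}
We use the model of~\cite{cpt}: a word RAM with word length $w$, large enough to address the data structure, and a source of uniformly random integers. Space is measured in words. Table entries are padded to a power-of-two number of bits and packed. Reading a $b$-bit entry, or adding two such entries, takes time $O(1+b/w)$. Evaluation needs only shifts, Boolean operations, addition and subtraction. Initialization consists of filling tables with random values.

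\subsection{Notation and definitions}
Write $\bit{n}=\{0,1\}^n$ and $[d]=\{0,\dots,d-1\}$. Logarithms are binary, and inside time bounds they are taken to be at least $1$. Except in Corollary~\ref{cor:main}, $k=2^\kappa$. For $z\in\bit{m}$, the string $z\gg a\in\bit{m}$ consists of $a$ zeros followed by the first $m-a$ bits of $z$. The range $R$ of a hash function is either a set of bit strings under exclusive-or $\oplus$, or $[r]$ under addition modulo $r$. Sums of table entries are taken in $R$.

A family of functions is $k$-independent if a uniformly random member is. A function $\Gamma:X\to\bit{m}^d$ describes the bipartite graph that joins $x$ to the $d$ vertices $(j,\Gamma(x)_j)$.

\begin{definition}
Position $j$ is \emph{private} to $x$ in $S\subseteq X$ if $\Gamma(x')_j\neq\Gamma(x)_j$ for all $x'\in S\setminus\{x\}$. The function $\Gamma$ is \emph{$k$-unique} if every nonempty $S$ with $|S|\le k$ contains a key with a private position. It is \emph{$k$-majority-unique} if every such $S$ contains a key with more than $d/2$ private positions.
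\end{definition}

Our recursion maintains the following property. It says that a typical member of a set $A$ is identified by slightly more than $\log|A|$ bits.

\begin{definition}
Let $\nu,g$ be positive integers, put $\ell(s)=\lceil\log s\rceil+\nu+g$, and let $f:X\to\bit{m}^d$ with $m\ge\ell(k)$. For $A\subseteq X$ with $1\le|A|\le k$, a pair $(x,j)\in A\times[d]$ is \emph{ambiguous in $A$} if, for some $x'\in A\setminus\{x\}$, the strings $f(x)_j$ and $f(x')_j$ have the same first $\ell(|A|)$ bits. We call $f$ \emph{$(\nu,g)$-spread} if, for every such $A$, less than a fraction $2/g$ of the pairs in $A\times[d]$ are ambiguous.
\end{definition}

If $(x,j)$ is not ambiguous then $j$ is private to $x$. Hence a $(\nu,2)$-spread function is $k$-unique, and a $(\nu,4)$-spread function is $k$-majority-unique.

\subsection{From $k$-uniqueness to $k$-independence}\label{sec:peel}

\begin{lemma}[Siegel~\cite{siegel}]\label{lem:peel}
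Let $\Gamma:X\to\bit{m}^d$ be $k$-unique, and let $T_0,\dots,T_{d-1}:\bit{m}\to R$ be tables of independent uniform entries. Then $h(x)=\sum_j T_j(\Gamma(x)_j)$ is $k$-independent.
\end{lemma}
\begin{proof}
Let $S$ be a nonempty set of at most $k$ keys. Some $x\in S$ reads an entry that no other key of $S$ reads. Fixing all other entries determines $h$ on $S\setminus\{x\}$ and leaves $h(x)$ uniform. The claim follows by induction on $|S|$.
\end{proof}

\subsection{From $k$-independence to short prefixes}
The next lemma is the usual union bound for random expanders, with the prefix length adjusted to the set.

\begin{lemma}\label{lem:spread}
Let $f:X\to\bit{m}^d$ be $k$-independent, where $|X|\le 2^L$, $m\ge\kappa+\nu+g$ and $d\nu\ge 2gL$. Then $f$ is $(\nu,g)$-spread with probability at least $1-2^{-2L}$.
\end{lemma}
\begin{proof}
A singleton has no ambiguous pairs, so fix a set $A$ of size $s$ with $2\le s\le k$. The $\ell(s)$-bit prefixes of the $sd$ strings $f(x)_j$, $x\in A$, are independent and uniform. Reveal them one at a time, and call a prefix a \emph{repeat} if it has already appeared in the same position $j$. A group of $i\ge2$ equal prefixes contains $i-1\ge i/2$ repeats. It therefore suffices that there are fewer than $sd/g$ repeats.

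Given the earlier prefixes, the next one is a repeat with probability at most $s2^{-\ell(s)}\le 2^{-\nu-g}$. There are at most $2^{sd}$ ways to select $\lceil sd/g\rceil$ prefixes, so
\[
\Pr[\text{at least $sd/g$ repeats}]\le 2^{sd}\,(2^{-\nu-g})^{sd/g}=2^{-\nu sd/g}\le 2^{-2Ls}.
\]
There are at most $2^{Ls}/s!$ sets of size $s$, and $\sum_{s\ge2}2^{-Ls}/s!<2^{-2L}$.
\end{proof}

\subsection{From short prefixes back to $k$-uniqueness}
The following deterministic step doubles the key length without lengthening the table indices.

\begin{lemma}\label{lem:product}
Let $f:X\to\bit{m}^d$ be $(\nu,8)$-spread, where $m\ge\kappa+3\nu+18$. For each $j\in[d]$ and each multiple $a$ of $\nu$ with $0\le a\le m$, put
\[
\Gamma(x,y)_{j,a}=f(x)_j\oplus(f(y)_j\gg a).
\]
Then $\Gamma$ is $k$-unique on $X\times X$.
\end{lemma}
\begin{proof}
Let $S\subseteq X\times X$ with $1\le|S|\le k$. Let $A$ be its set of first components, and let $B_x=\{y:(x,y)\in S\}$. Choose $x\in A$, then $y\in B_x$, then $j\in[d]$, each uniformly at random. We have
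\begin{align*}
\Pr[(x,j)\text{ is ambiguous in }A]&<1/4,\\
\Pr[(y,j)\text{ is ambiguous in }B_x]&<1/4,\\
\Pr[\,|B_x|>2k/|A|\,]&\le 1/2.
\end{align*}
The first two bounds hold because $f$ is spread, the second after conditioning on $x$. The third is Markov's inequality. We can thus fix $x,y,j$ for which none of the three events occurs.

Let $a$ be $\ell(|A|)$ rounded up to a multiple of $\nu$. Since $|A|\,|B_x|\le 2k$,
\[
a+\ell(|B_x|)\le(\nu-1)+\log(2k)+2+2(\nu+8)\le m.
\]
Suppose that $(x',y')\in S$ has $\Gamma(x',y')_{j,a}=\Gamma(x,y)_{j,a}$. Comparing the first $a\ge\ell(|A|)$ bits shows that $f(x')_j$ and $f(x)_j$ agree on those bits, so $x'=x$. Hence $y'\in B_x$. Cancelling $f(x)_j$ shows that $f(y')_j$ and $f(y)_j$ agree on their first $m-a\ge\ell(|B_x|)$ bits, so $y'=y$. Thus position $(j,a)$ is private to $(x,y)$.
\end{proof}

\subsection{A single recursion}\label{sec:recursion}
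Keys consist of $c=2^\lambda$ characters of $n$ bits each. Set
\[
\nu=\lceil n/3\rceil,\qquad m=\kappa+n+20,\qquad d_i=48\cdot2^i.
\]
For $0\le i\le\lambda$ we define $h_i:\bit{n}^{2^i}\to R_i$, where $R_i=\bit{m}^{d_i}$ for $i<\lambda$, and $R_\lambda=R$ is the desired range. The function $h_0$ is a uniformly random table. For $x,y\in\bit{n}^{2^i}$ let
\begin{equation}\label{eq:recursion}
h_{i+1}(x,y)=\sum_{j\in[d_i]}\ \sum_{\substack{0\le a\le m\\ \nu\mid a}}
T_{i,j,a}\bigl(h_i(x)_j\oplus(h_i(y)_j\gg a)\bigr),
\end{equation}
where the $T_{i,j,a}:\bit{m}\to R_{i+1}$ are independent, uniformly random tables. Once $h_{\lambda-1}$ has been drawn, the possible contents of the last tables $T_{\lambda-1,j,a}$ define a family $\cF$ of functions $h_\lambda$.

\begin{theorem}\label{thm:main}
Let $\lambda$, $n$ and $\kappa=O(n)$ be positive integers, let $c=2^\lambda$, and suppose $\log|R|=O(cn)$. The family $\cF$ of functions from $\bit{n}^c$ to $R$ has these properties:
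\begin{itemize}
\item[--] The family and one of its members are stored in space $O(2^{n+\kappa}c^2n/w)$.
\item[--] A member is evaluated in time $O(c\log c+c^2n/w)$.
\item[--] The family is $2^\kappa$-independent with probability at least $1-2^{-2n+1}$.
\end{itemize}
Moreover, for $R=\bit{n+\kappa+4}^{8c}$ the function $h_\lambda$ is $2^\kappa$-majority-unique with probability at least $1-2^{-2n+1}$ over the choice of all tables.
\end{theorem}
\begin{proof}
As $\kappa=O(n)$, we have $m=O(n)$, and $a$ takes $O(1)$ values. Level $i$ thus has $O(2^i)$ tables, each with $O(2^{n+\kappa})$ entries of $O(2^in)$ bits. Summing over $i\le\lambda$ gives the space bound.

Each table index fits in $O(1)$ words. So evaluating $h_i$ takes two evaluations of $h_{i-1}$ and additional time $O(2^i(1+2^in/w))$. One evaluation of $h_\lambda$ makes $c/2^i$ calls at level $i$, which together cost $O(c+c2^in/w)$. Summing over $i\le\lambda$ gives the time bound.

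Our parameters satisfy $m\ge\kappa+3\nu+18$ and $d_i\nu\ge16\cdot2^in$. If $h_i$ is $k$-independent and $i<\lambda$, then by Lemma~\ref{lem:spread} with $L=2^in$ it is $(\nu,8)$-spread except with probability $2^{-2^{i+1}n}$. For any fixed $h_i$ that is $(\nu,8)$-spread, Lemmas~\ref{lem:product} and~\ref{lem:peel} show that $h_{i+1}$ is $k$-independent over the choice of the tables $T_{i,j,a}$. Since $h_0$ is fully random, $\cF$ is $k$-independent except with probability $\sum_{i<\lambda}2^{-2^{i+1}n}$.

For the last claim, apply Lemma~\ref{lem:spread} once more, to $h_\lambda$, with $(\nu,g,L,d)=(n,4,cn,8c)$. It shows that $h_\lambda$ is $(n,4)$-spread, and so $k$-majority-unique, except with additional probability $2^{-2cn}$. In both cases the failure probability is at most
\[
\sum_{i=0}^{\lambda}2^{-2^{i+1}n}<2^{-2n+1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
Given positive integers $u$, $t$, $r=u^{O(1)}$ and $k=u^{O(1/t)}$, one can randomly select a family of functions from $[u]$ to $[r]$ with these properties:
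\begin{itemize}
\item[--] The family and one of its members are stored in space $O(ku^{1/t}t(\log u)/w)$.
\item[--] A member is evaluated in time $O(t\log t+t(\log u)/w)$.
\item[--] The family is $k$-independent with probability at least $1-u^{-1/t}$.
\end{itemize}
\end{corollary}
\begin{proof}
Assume $u,k\ge2$. We may also assume $t\le\lceil\log u\rceil$, since lowering $t$ to that value increases $u^{1/t}$ by a factor of at most $2$. Use Theorem~\ref{thm:main} with $\lambda=\lceil\log t\rceil+1$, $n=\lceil(\log u)/t\rceil$, $\kappa=\lceil\log k\rceil$ and $R=[r]$. Then $\kappa=O(n)$, $\log u\le cn=O(\log u)$, $2^{n+\kappa}\le4ku^{1/t}$ and $2^{-2n+1}\le u^{-1/t}$.
\end{proof}

\subsection{The tradeoffs for unrestricted $k$}\label{sec:other}
This completes the proof of the main result. We now check that recursion~\eqref{eq:recursion} also gives the two tradeoffs of~\cite{cpt} that allow arbitrary $\kappa$. Part~(a) below implies their Theorem~2, and part~(b) implies their Theorem~1.

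\begin{theorem}\label{thm:other}
For positive integers $c,n,\kappa$ one can randomly construct each of the following.
\begin{itemize}
\item[(a)] If $c\ge2$ is a power of two, a function $\bit{n}^c\to\bit{n+\kappa+4}^{8c}$ that is $2^\kappa$-majority-unique with probability at least $1-2^{-2n+1}$. It takes space $O(2^{n+2\kappa}c^2(n+\kappa)/w)$ and evaluation time $O(c\log c+c^2(n+\kappa)/w)$.
\item[(b)] A function $\bit{n}^c\to\bit{n+\kappa+1}^{4c}$ that is $2^\kappa$-unique with probability at least $1-2^{-cn}$. It takes space $O(2^{n+\kappa}c^3(n+\kappa)/w)$ and evaluation time $O(c^2+c^3(n+\kappa)/w)$.
\end{itemize}
With range $[r]$, $\log r=O(cn)$, the same bounds hold for selecting a $2^\kappa$-independent family.
\end{theorem}
\begin{proof}
(a) Pad every character to $n+\kappa$ bits and use Theorem~\ref{thm:main} with $n+\kappa$ in place of $n$. Make the last application of Lemma~\ref{lem:spread} on the unpadded keys, with the original $n$. No term of the failure probability increases.

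(b) Pad the key to $c'<2c$ characters, where $c'$ is a power of two, and make two changes. Use $d_i=48c'$ at every level. Start the recursion from a random table at the largest level whose keys have at most $m$ bits. If this is the top level, one lookup suffices. Otherwise the bottom keys have more than $m/2$ bits, so an evaluation makes $O(cn/m)$ calls, each with $O(cm/n)$ lookups. This gives $O(c^2)$ lookups and $O(c^2)$ tables, each with at most $2^m$ entries of $O(cm)$ bits. The space and time bounds follow. Lemma~\ref{lem:spread} now applies at every level with $L=c'n$, so each level fails with probability at most $2^{-2cn}$.

A last application, with $(\nu,g,L,d)=(n,2,cn,4c)$, would give $k$-uniqueness for output characters of $n+\kappa+2$ bits. One bit can be saved as follows. In the proof of Lemma~\ref{lem:spread}, use prefixes of length $\ell(s)-1$. The $i$th prefix in a position is then a repeat with conditional probability at most $(i-1)2^{1-\ell(s)}$, and these bounds have mean at most $p=2^{-\nu-g}$. By Maclaurin's inequality, the sum of their products over all selections of $b=\lceil sd/g\rceil$ prefixes is at most $\binom{sd}{b}p^b$, as before.

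There are at most $\log c'+1\le c$ applications of the lemma, and $c2^{-2cn}\le2^{-cn}$. For range $[r]$, omit the last application in both parts.
\end{proof}

\section{Conclusion}
The nearly optimal tradeoff of Christiani, Pagh and Thorup follows from repeating the single step~\eqref{eq:intro}. Each of the $O(\log t)$ levels costs $O(t)$ lookups, so the gap to Siegel's bound is the depth of the recursion. Whether that gap can be closed on the word RAM remains, to our knowledge, open.

\end{document}
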